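\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[Biaccessibility without Hedgehogs]{On Biaccessibility in Cremer Quadratic Julia Sets: A Proof without Hedgehogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schleicher and Zakeri that every
biaccessible point in the Julia set of a Cremer quadratic polynomial
eventually maps to the Cremer fixed point. Any other biaccessible point would
confine the fixed point to a sector of angle at most $1/2$, and such a sector
has no room for Yoccoz's small cycles.
\end{abstract}
\maketitle

\noindent
{\bf \S 1. Introduction.} Consider a quadratic polynomial
$$P: z\mapsto z^2+v$$
with a fixed point $\alpha$ of multiplier $e^{2\pi i\theta}$, where $\theta$
is irrational. One calls $P$ a {\it Siegel} polynomial if it is
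holomorphically conjugate to a rotation near $\alpha$, and a {\it Cremer}
polynomial if it is not. In both cases the {\it filled Julia set} $K$, formed
by the points with bounded orbits, is compact and connected. Its boundary is
the {\it Julia set} $J$. We refer to \cite{Mil} for this background.

Schleicher and Zakeri \cite{SZ} showed that, in the Cremer case, two external
rays can land together only at $\alpha$ or at an iterated preimage of
$\alpha$. This note reproves their theorem in \S 4 and \S 5. The last section
is a complement and is not used in the proof.

\bigskip\noindent
{\bf \S 2. Definitions.} The B\"ottcher map
$\varphi:\C\setminus K\to\{|w|>1\}$ is the conformal isomorphism satisfying
$\varphi\circ P=\varphi^2$. For $t\in\T=\mathbb R/\mathbb Z$, the
{\it external ray} of angle $t$ is $R_t=\varphi^{-1}\{re^{2\pi it}:r>1\}$.
These rays partition $\C\setminus K$, and
$$P(R_t)=R_{2t},\qquad -R_t=R_{t+1/2}.$$
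A ray {\it lands} at $p\in J$ if it converges to $p$ as $r\to1$. If two
distinct rays $R_s$ and $R_t$ land at $p$, then $p$ is {\it biaccessible}, and
we call $\Gamma=R_s\cup\{p\}\cup R_t$ a {\it ray pair}. The set $-\Gamma$ is
then a ray pair too, and so is $P(\Gamma)=P(-\Gamma)$ unless $t=s+1/2$.

By the Jordan Curve Theorem, $\C\setminus\Gamma$ has two components, the
{\it sectors} of $\Gamma$. They correspond to the two open arcs of
$\T\setminus\{s,t\}$: a sector $U$ with {\it arc} $I$ contains the rays with
angles in $I$ and is disjoint from all other rays. Since $U$ is open,
\begin{equation}\label{arc}
\overline{R_x}\cap U\neq\emptyset\quad\Longrightarrow\quad x\in I.
\end{equation}
The length of $I$ is the {\it angle} of $U$. When $\alpha\notin\Gamma$, the
sector containing $\alpha$ is called the {\it $\alpha$-sector} of $\Gamma$.

\bigskip\noindent
{\bf \S 3. Some Known Results.} We will need three facts about periodic
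orbits.

\medskip\noindent
{\bf Theorem 1.} {\it Let $P$ be a Cremer quadratic polynomial.}
\begin{enumerate}
\item[(a)] (Yoccoz) {\it Infinitely many cycles of $P$ lie entirely within any
given neighborhood of $\alpha$} \cite{Yoc}, \cite[\S 11]{Mil}.
\item[(b)] (Fatou) {\it All but finitely many cycles of $P$ are repelling}
\cite[\S 13]{Mil}.
\item[(c)] (Douady, Yoccoz) {\it At each repelling periodic point there lands
a ray whose angle is periodic under doubling} \cite[\S 18]{Mil}.
\end{enumerate}

\medskip
Kiwi \cite{Kiw} deduced from these facts that no ray lands at the critical
point $0$. The proof in \cite{SZ} assumes Kiwi's theorem, and so already
depends on Theorem 1. It also uses P\'erez-Marco's hedgehogs \cite{Per}, their
associated analytic circle diffeomorphisms, and the fact that a hedgehog has
no biaccessible point other than $\alpha$. Zakeri \cite{Zak} gave a second
proof with the same ingredients, which covers Siegel polynomials as well.
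Blokh and Oversteegen \cite{BO} used laminations to obtain a partial extension
to higher degrees, assuming that no repelling or parabolic periodic point is
biaccessible.

The proof below uses only Theorem 1. Its closing step, a count of periodic
rays by their cyclic order, is taken from Kiwi \cite{Kiw}. The device of
iterating a ray pair until its angles are far apart appears in \cite{Zak} and
is familiar from Thurston's laminations \cite{Thu}. What we add is the
observation that this device lets Kiwi's count rule out all the biaccessible
points in question at once, whether or not their orbits contain $0$. Hedgehogs
then become unnecessary.

\bigskip\noindent
{\bf \S 4. Narrow Sectors.} In this section $P$ may be Siegel or Cremer.

\medskip\noindent
{\bf Proposition 2.} {\it Let $z\in J$ be a biaccessible point whose orbit
avoids $\alpha$. Then some ray pair, landing at a point $\pm P^{\circ k}(z)$
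with $k\geq0$, has an $\alpha$-sector of angle at most $1/2$.}

\medskip
Note first that the orbit of $z$ also avoids $-\alpha$, because
$P(-\alpha)=\alpha$. So none of the points $\pm P^{\circ k}(z)$ equals
$\alpha$.

Take a ray pair $\Gamma$ at $z$, with angles $s$ and $s+\ell$, where
$0<\ell\leq1/2$. As long as $\ell<1/4$, replacing $\Gamma$ by $P(\Gamma)$
doubles $\ell$. We may therefore assume that $1/4\leq\ell\leq1/2$.

If the $\alpha$-sector of $\Gamma$ or of $-\Gamma$ has angle at most $1/2$, we
are done. Otherwise $\ell<1/2$, and the arcs of these two $\alpha$-sectors are
the long ones, whose intersection is
$$A=(s+\ell,\ s+\tfrac12)\ \cup\ (s+\tfrac12+\ell,\ s+1).$$
Let $S$ be the $\alpha$-sector of $P(\Gamma)$, and let $S'$ be the component
of $P^{-1}(S)$ containing $\alpha$. Since $S'$ misses $\Gamma$ and $-\Gamma$,
it lies in the $\alpha$-sector of each. Since $P(S')=S$, it meets some ray
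$R_x$. Thus $x\in A$, and $R_{2x}$ meets $S$. But doubling maps $A$ onto
$(2s+2\ell,\,2s+1)$, which is one of the two arcs of $P(\Gamma)$. This must be
the arc of $S$, so $S$ has angle $1-2\ell\leq1/2$. \qed

\bigskip\noindent
{\bf \S 5. The Theorem.}

\medskip\noindent
{\bf Theorem 3} (Schleicher--Zakeri){\bf .} {\it If $P$ is a quadratic
polynomial with a Cremer fixed point $\alpha$ and $z\in J$ is biaccessible,
then $P^{\circ k}(z)=\alpha$ for some $k\geq0$.}

\medskip
Suppose not. By Proposition 2, $\alpha$ lies in a sector $U$ whose arc $I$ has
length at most $1/2$. By Theorem 1(a) and (b), $U$ contains infinitely many
repelling cycles. For each of them, Theorem 1(c) provides a periodic ray
landing on it. All images of this ray land on the same cycle, so by
(\ref{arc}) their angles form a cycle of the doubling map contained in $I$.
Different cycles of $P$ give different cycles of angles. Hence $I$ contains
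infinitely many cycles of the doubling map.

On the other hand, doubling is injective and preserves cyclic order on the
open arc $I$, since $I$ has length at most $1/2$. Take any two cycles in $I$
and list the points of their union in cyclic order as $x_j$,
$j\in\mathbb Z/N\mathbb Z$. Doubling permutes these points and preserves their
cyclic order, so it acts as a shift $x_j\mapsto x_{j+m}$. The two cycles
therefore have the same period. It follows that all cycles in $I$ share a
single period $q$. As $2^qx=x$ has only $2^q-1$ solutions in $\T$, there are
only finitely many of them. This contradiction proves Theorem 3. \qed

\bigskip\noindent
{\bf \S 6. A Complement.} The one deep input above is Theorem 1(a). We now
show that it is needed only for orbits that hit the critical point, which is
the case that \cite{SZ} settles by quoting \cite{Kiw}. For all other orbits,
the Schwarz Lemma can replace the whole of Theorem 1.

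\medskip\noindent
{\bf Proposition 4.} {\it Let $P$ be Siegel or Cremer, and let $\Gamma$ be a
ray pair landing at a point $p$ whose orbit avoids $\alpha$. Then the
$\alpha$-sector of $\Gamma$ has angle at least $1/2$.}

\medskip
Suppose that the $\alpha$-sector $U$ has an arc $I$ of length $a<1/2$, with
endpoints $s$ and $t$. As $s+1/2$ and $t+1/2$ are not in $I$, (\ref{arc})
shows that $U$ misses $-\Gamma$. So $U$ lies in one sector of $-\Gamma$, and
this sector is not $-U$ because $I\not\subset I+1/2$. Hence
$U\cap(-U)=\emptyset$, and $P$ is injective on $U$.

We claim that each endpoint $x$ of $I$ satisfies $2^kx\notin I$ for some
$k\geq1$. (This is a variant of a standard fact about injective expanding
maps; compare \cite[\S 18]{Mil}.) Write $x_k=2^kx$ and assume that $x_k\in I$
for all $k\geq1$. Put $\delta=1-2a$ and fix an integer $N>1/\delta$. If two
points of $\overline I$ are at distance $d$, their doubles are at distance
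$\min(2d,1-2d)$, where $1-2d\geq\delta$. So whenever the doubles are closer
than $\delta$, the original points are twice as close. For any $n$, two of the
points $x_n,\dots,x_{n+N}$, say $x_i$ and $x_j$ with $i<j$, are closer than
$\delta$. Going back $i$ steps gives
$\operatorname{dist}(x_0,x_{j-i})<2^{-n}$. Since $1\leq j-i\leq N$ and $n$ is
arbitrary, $x_0$ is one of $x_1,\dots,x_N$. This is absurd, as $x_0\notin I$.

Now choose $m,n\geq1$ with $2^ms\notin I$ and $2^nt\notin I$, and set
$$E=\bigcup_{0\leq k<m}\overline{R_{2^ks}}\ \cup
\bigcup_{0\leq k<n}\overline{R_{2^kt}}.$$
All these rays land on the orbit of $p$, so $\alpha\notin E$. Let $V$ be the
component of $\C\setminus E$ containing $\alpha$. It is simply connected
because $E\cup\{\infty\}$ is connected, and it lies in $U$ because
$\Gamma\subset E$. By (\ref{arc}), the closures of $R_{2^ms}$ and $R_{2^nt}$
miss $U$, and so $P(E)$ misses $V$. Consequently the component $V'$ of
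$P^{-1}(V)$ containing $\alpha$ misses $E$. This gives $V'\subset V\subset U$,
so $P:V'\to V$ is a conformal isomorphism.

Its inverse maps $V$ into itself and fixes $\alpha$ with a derivative of
modulus $1$. By the Schwarz Lemma, it is conformally conjugate to a rotation
of the unit disk. (Kiwi \cite{Kiw} argues in the same way on regions cut out
by periodic rays.) Thus $V'=V$, and each orbit in $V$ stays in a compact
subset of $V$. So $V\subset K$, and $\partial V$ lies in the finite set
$E\cap K$. This is impossible for a nonempty bounded open set. \qed

\medskip
Finally, let $z$ be any biaccessible point whose orbit avoids $\alpha$. By
Propositions 2 and 4, some ray pair landing at a point
$p=\pm P^{\circ k}(z)$ has a sector of angle exactly $1/2$. Its rays are then
$R_s$ and $-R_s$, so $p=-p$ and $P^{\circ k}(z)=0$. In the Siegel case
$\alpha\notin J$, and we recover Zakeri's theorem \cite{Zak} that every
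biaccessible point eventually maps to the critical point, again without
hedgehogs.

\end{document}
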